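\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A single-scale bound for Lyapunov exponents]
{A single-scale lower bound for the Lyapunov exponents of the Anderson model on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Anderson model on a strip of width $W$ with a bounded single-site density, Bourgain bounded the positive Lyapunov exponents from below by $C^{-W(\log W)^4}$. We give a short, self-contained proof, which yields $C^{-W(\log 2W)^2}$ uniformly in the energy. One averaging lemma turns a `barrier' of positive probability into exponential decay of the Green's function. It is applied twice, first on $\Z$ and then on the strip. Neither multi-scale analysis nor Furstenberg's theorem is needed.
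\end{abstract}
\maketitle

\section{Introduction}

This note concerns the random operator on $\ell^2(\Z;\R^W)$ given by
\begin{equation}\label{model}
(H\psi)_i=\psi_{i-1}+\psi_{i+1}+(A+V_i)\psi_i,\qquad
V_i=\operatorname{diag}(V_{i1},\dots,V_{iW}).
\end{equation}
Here $A$ is a real symmetric $W\times W$ matrix, and the $V_{ij}$ are IID with a bounded density $\rho$. When $A$ is the Laplacian of $\Z/W\Z$, this is the Anderson model on a strip with periodic boundary conditions. The coupling constant, which may be any nonzero number, is absorbed in $\rho$.

For the Anderson model on a strip, localization and positivity of the $W$ upper Lyapunov exponents are classical; see \cite{B-L}, \cite{K-L-S}. The classical proofs do not say how the smallest of these exponents, $\gamma_W$, depends on $W$. At small coupling (depending on $W$) it was analyzed in \cite{S-B}. At fixed coupling, Bourgain \cite{B} proved that
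\begin{equation}\label{bourgain}
\gamma_W\geq C^{-W(\log W)^4}\qquad (W\geq2).
\end{equation}
(This is the statement of \cite[Corollary 6]{B}; it is quoted in \cite{D1} with a single logarithm.) A different method \cite{B-G-V} gives $\gamma_W\ge e^{-CW^2}$ when $\rho$ has sufficiently heavy tails. The truth is expected to be a power of $W$. Such bounds are known for random band matrices and Gaussian block potentials \cite{S}, \cite{D1}, \cite{D2}, which have many more random entries.

Our purpose is to give an elementary proof of \eqref{bourgain}. It produces the somewhat better estimate
\begin{equation}\label{main}
\gamma_W\geq C^{-W(\log 2W)^2},
\end{equation}
where $C$ depends only on $\rho$, and not on $A$ or on the energy. The precise statements are Theorem \ref{T5} and Corollary \ref{C6}. As in \cite{B}, the Bernoulli model is not covered.

The argument of \cite{B} has three stages. Barriers, that is, short pieces of the strip across which the Green's function is very small, are built from the transfer matrix theory on $\Z$, which is quoted. They provide an initial estimate at a large scale. A multi-scale induction then upgrades this estimate to exponential decay.

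We keep from \cite{B} the use of barriers, their construction from potentials that are almost constant across the strip, and the resolvent expansion \eqref{expand}. The change is that we average this expansion directly, with the fractional moments of Aizenman and Molchanov \cite{A-M}. Each barrier then contributes a factor $\frac12$, however far apart the barriers are, and no induction on scales remains (Lemma \ref{L2}). The same lemma, taken with $W=1$, reduces the required information on $\Z$ to the fact that a certain sequence of determinants is unbounded. This follows from a second moment identity.

Barriers go back at least to \cite{S-S}, and they were recently combined with fractional moments for long-range operators on $\Z$ in \cite{J-S}. Lemma \ref{L2} is a finite-volume criterion in the spirit of \cite{A-S-F-H}. Lemma \ref{L1} is a form of Wegner's estimate \cite{We}. The statement of Lemma \ref{L3} is also well known, and is usually derived from Furstenberg's theorem (cf.\ \cite{C-K-M}, \cite{H-S-S}); second moment recursions such as \eqref{second} are classical (cf.\ \cite{M}). All four lemmas are proved in full.

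\section{Averaging with the Schur complement}

Fix $E\in\R$. For a finite interval $I\subset\Z$, let $H_I$ be the restriction of $H$ to $I$ and let $G_I=(H_I-E)^{-1}$. Write $G_I(x,y)$, $x,y\in I$, for its $W\times W$ blocks. Every finite principal submatrix of $H-E$ is almost surely invertible, since its determinant is a nonzero polynomial in the $V_{ij}$. For $X\subset I$, let $P_X$ be the coordinate projection on $X$, and let $\E_X$ be the average over $(V_i)_{i\in X}$ with the other variables fixed. Norms of matrices are operator norms.

\begin{lemma}\label{L1}
For $X\subset I$, almost surely,
\[
\E_X\|P_XG_IP_X\|^{1/2}\leq\big(8\pi\|\rho\|_\infty W|X|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $m=W|X|$. By the Schur complement formula, $P_XG_IP_X=B^{-1}$ on the range of $P_X$. Here $B$ is the $m\times m$ diagonal matrix of the variables being averaged, plus a real symmetric matrix that does not depend on them.

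Let $\eta>0$. By the same formula, the diagonal entry of $(B-\mathrm i\eta)^{-1}$ at a site $s$ is $(V_s-\zeta)^{-1}$, where $\operatorname{Im}\zeta>0$ and $\zeta$ does not depend on the potential $V_s$ at that site. Since $\int_\R\operatorname{Im}(t-\zeta)^{-1}dt=\pi$, summing over $s$ gives
\[
\E_X\operatorname{Tr}\,\eta(B^2+\eta^2)^{-1}\leq\pi\|\rho\|_\infty m .
\]
The trace is at least $1/(2\eta)$ when $\|B^{-1}\|\geq1/\eta$. This event therefore has probability at most $\beta\eta$, where $\beta=2\pi\|\rho\|_\infty m$. Hence
\[
\E_X\|B^{-1}\|^{1/2}\leq\int_0^\infty\min(1,\beta t^{-2})\,dt=2\sqrt\beta .\qedhere
\]
\end{proof}

In particular, for all $x,y\in I$, equal or not,
\begin{equation}\label{apriori}
\E_{\{x,y\}}\|G_I(x,y)\|^{1/2}\leq K,\qquad K:=\big(16\pi\|\rho\|_\infty W\big)^{1/2}.
\end{equation}
We call an interval $J=[x,y]$ a \emph{barrier} if
\begin{equation}\label{barrier}
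\|G_J(x,y)\|^{1/2}\leq\frac1{2K}.
\end{equation}
This event depends only on the potential in $J$.

\begin{lemma}\label{L2}
Let $M\geq2$, and suppose that an interval of $M-1$ points is a barrier with probability at least $p$. Then, for every $N\geq0$,
\[
\E\|G_{[0,N]}(0,N)\|^{1/2}\leq 2K e^{-pN/(2M)}.
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor N/M\rfloor$ and condition on the potential in the $n$ open intervals $]kM,(k+1)M[$, $0\leq k<n$. This determines which of them are barriers. List these from left to right as $J_r=\,]a_r,b_r[$, $1\leq r\leq R$, and put $b_0=0$. The variables $V_i$ with $i\in M\Z\cup\{N\}$ have not been conditioned on.

Let $1\le r\le R$ and $0\leq x\leq a_r$. Cut $[0,N]$ between $b_r-1$ and $b_r$, and then cut $[0,b_r-1]$ between $a_r$ and $a_r+1$. The resolvent identity gives
\begin{equation}\label{expand}
\begin{aligned}
G_{[0,N]}(x,N)&=-G_{[0,b_r-1]}(x,b_r-1)\,G_{[0,N]}(b_r,N)\\
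&=G_{[0,b_r-1]}(x,a_r)\,G_{J_r}(a_r+1,b_r-1)\,G_{[0,N]}(b_r,N).
\end{aligned}
\end{equation}
Use this with $x=b_{r-1}$ for $r=1,\dots,R$. By \eqref{barrier},
\[
\|G_{[0,N]}(0,N)\|^{1/2}\leq(2K)^{-R}\,Y_1\cdots Y_RY_{R+1},
\]
where
\[
Y_r=\|G_{[0,b_r-1]}(b_{r-1},a_r)\|^{1/2}\quad(r\leq R),\qquad
Y_{R+1}=\|G_{[0,N]}(b_R,N)\|^{1/2}.
\]

The product $Y_1\cdots Y_{r-1}$ involves only the $V_i$ with $i<b_{r-1}$. We can therefore remove the factors one at a time, starting from the right: average $Y_{R+1}$ over $V_{b_R},V_N$, then $Y_R$ over $V_{b_{R-1}},V_{a_R}$, and so on. By \eqref{apriori}, each step costs at most $K$. Thus the conditional expectation of $\|G_{[0,N]}(0,N)\|^{1/2}$ is at most
\[
(2K)^{-R}K^{R+1}=K2^{-R}.
\]
Finally, the $n$ intervals are barriers independently of each other, so that
\[
\E\,2^{-R}\leq(1-p/2)^n\leq2e^{-pN/(2M)}.\qedhere
\]
\end{proof}

\section{Existence of barriers}

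We begin on $\Z$. Let $S\subset\R$ be a bounded set of positive measure. Let $h$ be the operator \eqref{model} with $W=1$, $A=0$ and an IID potential $(v_i)$ uniformly distributed on $S$. Write $g_I^E=(h_I-E)^{-1}$.

\begin{lemma}\label{L3}
There are $C,c>0$, depending only on $S$, such that
\[
\E|g^E_{[0,N]}(0,N)|^{1/2}\leq Ce^{-cN}\qquad\text{for all }E\in\R,\ N\geq0 .
\]
\end{lemma}

\begin{proof}
Let $K_1$ be the constant in \eqref{apriori} for $h$. The determinants $d_n=\det(E-h_{[1,n]})$ satisfy
\[
d_n=(E-v_n)d_{n-1}-d_{n-2},\qquad d_0=1,\quad d_{-1}=0.
\]
By Cramer's rule $|g^E_{[1,n]}(1,n)|=1/|d_n|$, so $[1,n]$ is a barrier whenever $|d_n|>4K_1^2$.

Write $E-v_n=\tau+\xi_n$, where $\tau$ is constant and $\xi_n$ has mean zero and variance $\sigma^2>0$. For $q_n=d_n^2-\tau d_nd_{n-1}+d_{n-1}^2$, the recursion gives
\[
q_n=q_{n-1}+\xi_n^2d_{n-1}^2+\xi_nd_{n-1}(\tau d_{n-1}-2d_{n-2}).
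\]
Since $\xi_n$ is independent of $d_{n-1},d_{n-2}$, and $q_0=1$,
\begin{equation}\label{second}
\E\big(d_n^2-\tau d_nd_{n-1}+d_{n-1}^2\big)=1+\sigma^2\sum_{k=0}^{n-1}\E d_k^2 .
\end{equation}
It follows that $\E d_n^2$ is unbounded. Otherwise the left side of \eqref{second} would be bounded, so the series would converge and $\E d_n^2$ would tend to $0$. The left side would then tend to $0$, whereas the right side is at least $1$.

Hence for each $E$ there is an $n\geq1$ with $\Prob(|d_n|>4K_1^2)>0$. As $d_n$ is continuous in $E$, Fatou's lemma shows that this probability stays bounded away from $0$ in a neighborhood of $E$. For all large $|E|$, it equals $1$ with $n=1$. By compactness, finitely many pairs $(M,p)$ with $p>0$ suffice to satisfy the hypothesis of Lemma \ref{L2} at every $E\in\R$. That lemma completes the proof.
\end{proof}

We return to the strip. From now on, all constants depend only on $\rho$.

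\begin{lemma}\label{L4}
There is an integer $2\leq M\leq C\log2W$ such that an interval of $M-1$ points is a barrier with probability at least $\exp(-CW(\log2W)^2)$.
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem, $\inf_{0<\eta\leq1}\eta^{-1}\int_{t-\eta}^{t+\eta}\rho>0$ for almost every $t$ with $\rho(t)>0$. So we may fix $\kappa>0$ and a bounded set $S$ of positive measure such that
\begin{equation}\label{S}
\Prob(|V_{ij}-t|\leq\eta)\geq\kappa\eta\qquad\text{for }t\in S,\ 0<\eta\leq1 .
\end{equation}

Let $J=[0,n]$. For $v\in S^J$, denote by $G^v$ the Green's function on $J$ of the potential $V_{ij}=v_i$. In an orthonormal eigenbasis of $A$, with eigenvalues $\alpha_1,\dots,\alpha_W$, we have $G^v=\bigoplus_kg_J^{E-\alpha_k}$. Choose $v$ uniformly at random in $S^J$, and bound the maximum over $k$ by the sum. Lemma \ref{L3} and Lemma \ref{L1}, the latter applied to $h$ with $X=J$, give
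\[
\E\|G^v(0,n)\|^{1/2}\leq CWe^{-cn},\qquad
\E\|G^v\|^{1/2}\leq CW\sqrt{n+1}.
\]
By Markov's inequality, there is a $v\in S^J$ for which neither quantity exceeds three times its mean. Take $n=\lceil C_1\log2W\rceil$ with $C_1$ large. Since $K^2$ is a constant multiple of $W$, this $v$ satisfies
\begin{equation}\label{v}
\|G^v(0,n)\|\leq\frac1{8K^2},\qquad\|G^v\|\leq CW^3 .
\end{equation}

Now let $\eta=c_1W^{-7}$ with $c_1>0$ small, and suppose that
\begin{equation}\label{near}
|V_{ij}-v_i|\leq\eta\qquad\text{for all }i\in J,\ 1\leq j\leq W.
\end{equation}
By \eqref{v}, $\eta\|G^v\|\leq\frac12$, and the Neumann series yields
\[
\|G_J-G^v\|\leq2\eta\|G^v\|^2\leq\frac1{8K^2}.
\]
Thus $\|G_J(0,n)\|\leq1/(4K^2)$, and $J$ is a barrier. By \eqref{S}, the event \eqref{near} has probability at least
\[
(\kappa\eta)^{W(n+1)}\geq\exp\big(-CW(\log2W)^2\big).
\]
The lemma follows with $M=n+2$.
\end{proof}

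\section{Green's function decay and the Lyapunov exponents}

Insert Lemma \ref{L4} in Lemma \ref{L2} and apply Markov's inequality. With $K$ as in \eqref{apriori}, this proves the following.

\begin{theorem}\label{T5}
Let $\rho$ be a bounded probability density. There is a constant $C=C(\rho)$ such that, with
\[
\delta=\exp\big(-CW(\log2W)^2\big),
\]
the following holds for all $W\geq1$, all real symmetric $A$, all $E\in\R$ and all intervals $I=[a,a+N]$:
\[
\E\|G_I(a,a+N)\|^{1/2}\leq2Ke^{-\delta N}.
\]
Consequently,
\begin{equation}\label{tail}
\Prob\big(\|G_I(a,a+N)\|>e^{-\delta N}\big)\leq2Ke^{-\delta N/2}.
\end{equation}
\end{theorem}

The estimate \eqref{tail} replaces \cite[Lemma 5]{B}, and its exceptional set is exponentially small in $N$.

To pass to the exponents, let
\[
\Phi_N=T_N\cdots T_0,\qquad
T_i=\begin{pmatrix}E-A-V_i&-\mathrm{Id}\\ \mathrm{Id}&0\end{pmatrix},
\]
and let $s_1\geq\dots\geq s_{2W}$ denote singular values. The Lyapunov exponents are the almost sure limits $\gamma_k=\lim N^{-1}\log s_k(\Phi_N)$. They exist under the usual assumption $\E\log(1+|V_{ij}|)<\infty$, and satisfy $\gamma_{2W+1-k}=-\gamma_k$ (see \cite{B-L}). The lower bound itself requires no moment assumption.

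\begin{corollary}\label{C6}
In the setting of Theorem \ref{T5}, almost surely $s_W(\Phi_N)\geq e^{\delta N}$ for all large $N$. In particular,
\[
\gamma_1\geq\dots\geq\gamma_W\geq\exp\big(-CW(\log2W)^2\big).
\]
\end{corollary}

\begin{proof}
Given $u\in\R^W$, solve $H\psi=E\psi$ with $\psi_{-1}=0$ and $\psi_0=u$. Then $\Phi_N(u,0)=(\psi_{N+1},\psi_N)$. Applying $H_{[0,N]}-E$ to the restriction of $\psi$ gives $-\psi_{N+1}$ at the point $N$ and zero elsewhere. Hence $u=-G_{[0,N]}(0,N)\psi_{N+1}$, and
\[
\|u\|\leq\|G_{[0,N]}(0,N)\|\,\|\Phi_N(u,0)\| .
\]
The vectors $(u,0)$ form a space of dimension $W$, so the min-max principle gives
\[
s_W(\Phi_N)\geq\|G_{[0,N]}(0,N)\|^{-1}.
\]
By \eqref{tail} and the Borel--Cantelli lemma, the right side is almost surely at least $e^{\delta N}$ for all large $N$.
\end{proof}

This is \eqref{main}. It contains \eqref{bourgain}, because $\log2W\leq3(\log W)^2$ for $W\geq2$.

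\end{document}
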